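\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\omega_1}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dQ}{\dot{\mathbb{Q}}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\MM}{\mathrm{MM}}
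\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\OGA}{\mathrm{OGA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supt}{supt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\low}{low}

\title{Entangled sets and Martin's Maximum for small posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 03E35, 03E50, 03E57, 06A05.}
\thanks{\emph{Keywords}: Entangled sets, Baumgartner's Axiom, forcing axioms, iterated forcing.}

\begin{document}

\begin{abstract}
Assuming only the consistency of ZFC, we build a model of Martin's Maximum for posets of size $\al$ that contains an $n$-entangled set of reals for every $n$. Hence this forcing axiom implies neither Baumgartner's Axiom nor the open coloring axioms. This answers a question of Marun, Shelah, and Switzer \cite{MSS}. The main tool is a mixed support iteration of proper posets that preserves entangledness at limit stages.
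\end{abstract}
\maketitle

\section{Introduction and main results}

A set of reals is \emph{$\al$-dense} if it is nonempty, has no endpoints, and has exactly $\al$ points between any two of its points. \emph{Baumgartner's Axiom} ($\BA$) says that all such sets are order isomorphic. Baumgartner proved that it is consistent \cite{B73} and that it follows from the Proper Forcing Axiom \cite{B84}. Abraham and Shelah \cite{AS} showed that Martin's Axiom is not enough. For each $n$, it is consistent with an $n$-entangled set of reals, and a $2$-entangled set already refutes $\BA$.

This raises the question of how much of $\PFA$ is needed. Write $\PFA(\al)$ and $\MM(\al)$ for the restrictions of $\PFA$ and of Martin's Maximum to posets of size at most $\al$. Dobrinen, Krueger, Marun, Mota, and Zapletal \cite{DKMMZ} proved that even the stronger axiom $\MM(\al)$ is consistent relative to $\ZFC$. Miyamoto and Yorioka \cite{MY} obtained an $n$-entangled set together with a fragment of $\PFA(\al)$, namely its restriction to a subclass of the finitely proper posets. In other directions, Guzm\'an and Todorcevic \cite{GT} obtained a $2$-entangled set together with Martin's Axiom and the P-ideal dichotomy, and Notaro \cite{N} showed that $\MA_{\al}$ and the Open Graph Axiom do not imply $\BA$. Marun, Shelah, and Switzer \cite[Introduction]{MSS} asked whether $\PFA(\al)$, or $\MM(\al)$, implies $\BA$. As a partial answer, they found a model of Martin's Axiom with two $\al$-dense sets that no $\al$-preserving poset of size $\al$ can make isomorphic.

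Here we answer both parts of their question negatively. We prove, without large cardinals, that \emph{$\MM(\al)+\mathfrak c=\omega_2$ is consistent with the existence of an $n$-entangled set of reals for every $n$} (Theorem~\ref{thm:main}). From a supercompact cardinal we can add the P-ideal dichotomy and the Mapping Reflection Principle (Theorem~\ref{thm:sc}). The result is sharp in two respects. Under $\MA_{\al}$ no single set is $n$-entangled for all $n$ \cite{AS}, and the forcing axiom for proper posets of size $\mathfrak c$ does imply $\BA$ (see \cite{B84,MSS}). The argument has four steps.

\begin{itemize}\itemsep0em
\item \emph{Step 1:} We gather the sets to be preserved into a single object, an \emph{entangled system}, and describe it in terms of elementary submodels. (Section~\ref{sec:systems})

\item \emph{Step 2:} We deal with the posets of size $\al$ that cannot be used in the iteration, either because they destroy the system or because they are not proper. For each of them, a proper forcing that preserves the system makes it fail to preserve stationary sets. (Section~\ref{sec:small})

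\item \emph{Step 3:} We prove an iteration theorem. Arbitrary proper iterands, taken with countable support, alternate with Cohen iterands, taken with finite support. Such iterations are proper and do not destroy entangledness at limit stages. For our iterands they also have the $\omega_2$-c.c. They take the place of the side condition iteration used in \cite{GT}, and they are the reason why no large cardinal is needed. (Section~\ref{sec:iteration})

\item \emph{Step 4:} An iteration of length $\omega_2$ that attends to every poset of size $\al$ produces the model. (Section~\ref{sec:model})
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section fixes our terminology and lists the standard facts that we use.

\subsection{Entangled sets}

For $1\le m<\omega$, an \emph{$m$-tuple} is an injective sequence $a\in\R^m$, and the reals $a(i)$ are its \emph{terms}. A family of tuples is \emph{disjoint} if no two of its members have a common term. A \emph{type} is a function $t:m\to\{<,>\}$. For $a,b\in\R^m$ we write $\tp(a,b)=t$ if $a(i)\mathrel{t(i)}b(i)$ for all $i<m$.

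A set $F\subseteq\R^m$ is \emph{$t$-free} if there are no $a,b\in F$ with $\tp(a,b)=t$. The relation $\tp(a,b)=t$ is open, so the closure of a $t$-free set is $t$-free.

\begin{definition}
An uncountable $X\subseteq\R$ is \emph{$n$-entangled} if no uncountable disjoint family of $n$-tuples from $X$ is $t$-free for any type $t$. It is \emph{entangled} if it is $n$-entangled for every $n$.
\end{definition}

Under $\CH$ there is an entangled set of size $\al$ \cite{T85}.

By the \emph{open coloring axioms} we mean the axioms SOCA and OCA of Abraham, Rubin, and Shelah \cite{ARS}, and Todorcevic's Open Graph Axiom $\OGA$ \cite{T89}. Each of them implies that a continuous $2$-coloring of the pairs of a separable metric space of size $\al$ has an uncountable homogeneous set. The next fact is well known.

\begin{proposition}\label{prop:fail}
If there is a $2$-entangled set $X$, then $\BA$ and the open coloring axioms all fail.
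\end{proposition}
\begin{proof}
The set $X$ has two disjoint $\al$-dense subsets. The graph of an isomorphism between them would be an uncountable disjoint $(<,>)$-free family. For the second part, take a disjoint family of $\al$ many $2$-tuples from $X$, and color $\{a,b\}$ according to whether $\tp(a,b)$ is constant. This coloring is continuous and has no uncountable homogeneous set.
\end{proof}

\subsection{Proper forcing}

All posets have a largest element $1$. A poset \emph{preserves stationary sets} if it preserves $\al$ and the stationarity of every stationary subset of $\al$.

\begin{definition}
$\MM(\al)$ states that if $\Q$ preserves stationary sets and $|\Q|\le\al$, then for any $\al$ dense subsets of $\Q$ there is a filter meeting all of them.
\end{definition}

The letter $\theta$ denotes a sufficiently large regular cardinal. The following facts can be found in \cite{A,Sh}.

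A poset $\P$ is proper if and only if, for club many countable $N\prec H(\theta)$, every $p\in\P\cap N$ has an $(N,\P)$-generic extension. In that case the same holds for all countable $N\prec H(\theta)$ containing $\P$. Proper posets preserve stationary sets, and every countable set of ordinals in a proper extension is contained in a countable set of the ground model.

Let $\P\in N\prec H(\theta)$ be any poset and let $G$ be generic. Then $N[G]\prec H(\theta)^{V[G]}$, and $N[G]\cap V=N$ if $G$ contains an $(N,\P)$-generic condition. If $\dQ\in N$, and $p$ is $(N,\P)$-generic and forces $\dot q$ to be $(N[\dot G],\dQ)$-generic, then $(p,\dot q)$ is $(N,\P*\dQ)$-generic.

\section{Entangled systems}\label{sec:systems}

We want to preserve infinitely many sets at once, so we require them to be entangled jointly.

\begin{definition}
Let $\vec E=\langle E_n:1\le n<\omega\rangle$ be a sequence of pairwise disjoint sets of reals of size $\al$. A tuple from $\bigcup_nE_n$ is \emph{admissible} if, for each $n$, at most $n$ of its terms lie in $E_n$. We call $\vec E$ an \emph{entangled system} if, for every $m$ and every type $t$ of length $m$, no uncountable disjoint family of admissible $m$-tuples is $t$-free. A poset \emph{preserves} $\vec E$ if it preserves $\al$ and forces that $\vec E$ is an entangled system.
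\end{definition}

In an entangled system, each $E_n$ is $n$-entangled. Under $\CH$ we get such a system by splitting an entangled set into infinitely many uncountable pieces. From now on, $\vec E$ is an entangled system.

Descriptions of entangledness through elementary submodels, like the next one, are the basis of the preservation arguments in \cite{MY,GT,MP}.

\begin{lemma}\label{lem:reflect}
Let $\lambda\ge\omega_2$ be regular and let $N\prec H(\lambda)$ be countable, with $\vec E\in N$. Suppose that $A\in N$ is a subset of $\R^m$ and that $b\in A$ is an admissible tuple with no term in $N$. Then for every type $t$ of length $m$ there is $a\in A\cap N$ with $\tp(a,b)=t$.
\end{lemma}
\begin{proof}
Let $A'$ be the set of admissible $c\in A$ such that no $a\in A$ satisfies $\tp(a,c)=t$. Then $A'$ is $t$-free and belongs to $N$. Choose in $N$ a maximal disjoint subfamily of $A'$. It is countable, so all terms of its members lie in $N$. By maximality, $b\notin A'$. Hence $\{a\in A:\tp(a,b)=t\}$ is a nonempty relatively open subset of $A$. It meets $N$, because $N$ includes a countable dense subset of $A$.
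\end{proof}

\begin{lemma}\label{lem:easy}
Let $\P$ be a poset.
\begin{enumerate}[{\rm (1)}]
\item Suppose that whenever $p_i\in\P$ for $i<\al$, the $b_i$ $(i<\al)$ are pairwise disjoint admissible $m$-tuples, and $t$ is a type of length $m$, there are $i\ne i'$ such that $p_i$ and $p_{i'}$ are compatible and $\tp(b_i,b_{i'})=t$. Then $\P$ is c.c.c.\ and preserves $\vec E$. In particular, Knaster posets preserve $\vec E$.
\item If $\P$ adds no reals, then it preserves $\vec E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $m=1$ gives the c.c.c. Suppose $p$ forces that $\dot A$ is an uncountable disjoint family of admissible $m$-tuples. Recursively choose $p_i\le p$ and pairwise disjoint $b_i$ with $p_i\Vdash b_i\in\dot A$. By the hypothesis, for each $t$ some extension of $p$ forces that $\dot A$ is not $t$-free.

(2) Let $A$ be a $t$-free family of admissible tuples in the extension. Its closure $F$ is coded by a real, so $F\in V$. In $V$, take a maximal disjoint family of admissible members of $F$. It is countable, and each member of $A$ shares a term with one of its members. So $A$ has no uncountable disjoint subfamily.
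\end{proof}

For the rest of this section assume $\CH$. Fix a continuous $\in$-chain $\langle M_\xi:\xi<\al\rangle$ of countable elementary submodels of $H(\omega_2)$ with $\vec E\in M_0$. Every real, and every closed subset of every $\R^m$, belongs to some $M_\xi$. The \emph{height} of a real $x$ is the least $\xi$ with $x\in M_{\xi+1}$. A tuple is \emph{layered} if, for each height that occurs in it, its terms of that height form an admissible tuple.

The next lemma is an instance of the club method of \cite{AS,ARS}.

\begin{lemma}\label{lem:layered}
No uncountable disjoint family of layered $m$-tuples is $t$-free for any type $t$.
\end{lemma}
\begin{proof}
We first prove the following statement, by induction on the number of heights that occur in $z$.
\begin{quote}
If $z$ is a layered $m$-tuple with no term in $M_\xi$, and $z\in F\subseteq\R^m$ with $F\in M_\xi$, then for every type $t$ there is $a\in F$ with $\tp(a,z)=t$.
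\end{quote}
Let $\eta\ge\xi$ be the largest height in $z$. After permuting coordinates, write $z=x\conc y$, where $y$ lists the terms of height $\eta$, and write $t=t_0\conc t_1$ accordingly. Then $x\in M_\eta$, while $y$ is admissible and has no term in $M_\eta$. Lemma~\ref{lem:reflect}, applied to $M_\eta$ and to the section of $F$ at $x$, gives $y'$ with $x\conc y'\in F$ and $\tp(y',y)=t_1$. If $x$ is empty, we are done.

Otherwise, choose a product $U$ of rational intervals such that $y'\in U$ and $\tp(y'',y)=t_1$ for all $y''\in U$. The set
\[
F'=\{x':x'\conc y''\in F\text{ for some }y''\in U\}
\]
belongs to $M_\xi$ and contains $x$. By induction there is $x'\in F'$ with $\tp(x',x)=t_0$. If $y''$ witnesses that $x'\in F'$, then $a=x'\conc y''$ is as required.

Now let $Z$ be an uncountable disjoint family of layered $m$-tuples. Its closure $F$ belongs to some $M_\xi$, and some $z\in Z$ has no term in $M_\xi$. So $F$ is not $t$-free, and therefore neither is $Z$.
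\end{proof}

\section{Forcing against posets of size $\al$}\label{sec:small}

A poset of size $\al$ may be unusable in our iteration for two reasons. We show that in either case it can be removed from the scope of $\MM(\al)$.

\subsection{Posets that destroy the system}

We combine the explicit contradiction method of Abraham and Shelah \cite{AS} with an idea from \cite{MSS}: a poset of size $\al$ collapses $\al$ once enough of its conditions have been split into countably many antichains.

\begin{theorem}\label{thm:A}
Assume $\CH$. Let $\Q$ be a poset of size at most $\al$ that preserves $\al$ but does not preserve $\vec E$. Then there is a c.c.c.\ poset $\bA(\Q)\subseteq H(\al)$ that preserves $\vec E$ and has the following property. In every $\al$-preserving extension containing an $\bA(\Q)$-generic filter, some condition of $\Q$ collapses $\al$.
\end{theorem}
\begin{proof}
Fix $p\in\Q$, integers $m,l\ge1$, a type $t$ and a name $\dot A$ such that $p$ forces $\dot A$ to be an uncountable disjoint $t$-free family of admissible $m$-tuples from $E^*=E_1\cup\dots\cup E_l$. Put $K=l^2+1$. An admissible tuple has fewer than $K$ terms in $E^*$.

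List the conditions below $p$ as $\langle p_\alpha:\alpha<\al\rangle$, each one appearing uncountably often. Only countably many reals have height below a given countable ordinal. So we can recursively choose $q_\alpha\le p_\alpha$ and tuples $a_{\alpha,j}$, for $\alpha<\al$ and $j<K$, such that:
\begin{enumerate}[{\rm (i)}]
\item $q_\alpha\Vdash a_{\alpha,j}\in\dot A$ for all $j<K$;
\item if $(\alpha,j)$ precedes $(\beta,j')$ lexicographically, then every term of $a_{\alpha,j}$ has smaller height than every term of $a_{\beta,j'}$.
\end{enumerate}
Say that $\alpha$ and $\beta$ \emph{clash} if $\{a_{\alpha,j},a_{\beta,j}\}$ is not $t$-free for some $j<K$. In that case $q_\alpha$ and $q_\beta$ are incompatible. Let $\bA(\Q)$ consist of the finite partial functions $\rho$ from $\al$ to $\omega$ such that any two distinct ordinals with the same $\rho$-value clash. Order it by reverse inclusion.

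A new ordinal can always be given an unused value, so $\bA(\Q)$ adds a total function $g:\al\to\omega$. Let $G\ni p$ be $\Q$-generic over an extension containing $g$. By density, $\{\alpha:q_\alpha\in G\}$ is cofinal in $\al^V$. No two of its elements clash, so $g$ is injective on it. Thus $\al^V$ is collapsed.

It remains to verify the hypothesis of Lemma~\ref{lem:easy}(1). Let $\rho_i\in\bA(\Q)$ for $i<\al$, let the $b_i$ be pairwise disjoint admissible $m'$-tuples, and let $t'$ be a type of length $m'$. Passing to an uncountable set of indices, we may assume the following.
\begin{enumerate}[{\rm (a)}]
\item The sets $\dom\rho_i$ form a $\Delta$-system, and the $\rho_i$ agree on its root. The remaining elements of $\dom\rho_i$ are $\alpha(i,0)<\dots<\alpha(i,d-1)$, and $\rho_i(\alpha(i,k))$ does not depend on $i$.
\item There are pairwise disjoint rational intervals $I_{k,j,n}$, for $k<d$, $j<K$ and $n<m$, such that $a_{\alpha(i,k),j}(n)\in I_{k,j,n}$ for all $i$.
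\item For each $k<d$ there is $j(k)<K$ such that, for all $i$, no term of $a_{\alpha(i,k),j(k)}$ has the same height as a term of $b_i$ that lies in $E^*$.
\end{enumerate}
Clause (b) can be arranged because, for fixed $i$, the reals involved are distinct. For (c), note that by (ii) each term of $b_i$ in $E^*$ rules out at most one value of $j$, and there are fewer than $K$ such terms.

Let
\[
z_i=b_i\conc a_{\alpha(i,0),j(0)}\conc\cdots\conc a_{\alpha(i,d-1),j(d-1)}.
\]
By (ii) and (c), $z_i$ is injective. Its terms of a given height come from $b_i$ and from at most one of the other blocks. If another block contributes, then its terms lie in $E^*$, while the terms contributed by $b_i$ lie outside $E^*$. So $z_i$ is layered. Each real is a term of at most two of the $z_i$, so uncountably many of them are pairwise disjoint. By Lemma~\ref{lem:layered}, there are $i\ne i'$ with
\[
\tp(z_i,z_{i'})=t'\conc t\conc\cdots\conc t.
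\]
In particular, $\tp(b_i,b_{i'})=t'$.

We check that $\rho_i\cup\rho_{i'}$ is a condition. Suppose $\alpha(i,k)$ and $\alpha(i',k')$ have the same value. If $k=k'$, they clash, as witnessed by $j(k)$. If $k\ne k'$, then $\alpha(i,k)$ and $\alpha(i,k')$ have the same $\rho_i$-value, so they clash, with some witness $j$. By (b), the same $j$ witnesses that $\alpha(i,k)$ and $\alpha(i',k')$ clash.
\end{proof}

\subsection{Posets that are not proper}

The idea of this subsection, which is to add a $\Q$-name for a club by countable approximations, is due to Dobrinen, Krueger, Marun, Mota, and Zapletal \cite{DKMMZ}. We give the details because we will need the exact form of the conditions.

\begin{definition}
Let $\Q$ be an $\al$-preserving poset whose underlying set is a subset of $\al$. The poset $\bK(\Q)$ consists of the pairs $(f,\cD)$ such that $f$ is a function from a countable ordinal to the countable subsets of $\Q$, and $\cD$ is a countable family of dense subsets of $\Q$. We let $(f',\cD')\le(f,\cD)$ if
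\begin{enumerate}[{\rm (1)}]
\item $f'\supseteq f$ and $\cD'\supseteq\cD$, and
\item $D\cap\alpha$ is predense below $x$ whenever $D\in\cD$, $\alpha\in\dom f'\setminus\dom f$ and $x\in f'(\alpha)$.
\end{enumerate}
\end{definition}

Taking unions shows that $\bK(\Q)$ is $\sigma$-closed. So it is proper, and it preserves $\vec E$ by Lemma~\ref{lem:easy}(2). Its size is at most $2^{\al}$.

\begin{theorem}\label{thm:K}
Let $\Q$ be as above and not proper. Then $\bK(\Q)$ adds a stationary set $S\subseteq\al$ such that, in every further extension in which $S$ remains a stationary subset of $\al$, the poset $\Q$ does not preserve stationary sets.
\end{theorem}
\begin{proof}
By pressing down, there are $p\in\Q$ and a stationary set $\mathcal S$ of countable $N\prec H(\theta)$ such that $p$ has no $(N,\Q)$-generic extension for any $N\in\mathcal S$.

Let $(f,\cD)\in\bK(\Q)$, $y\in\Q$ and $\zeta<\al$. Since $\Q$ preserves $\al$, there are $x\le y$ and a countable $\alpha>\max(\zeta,\dom f)$ such that $x$ forces the generic filter to meet $D\cap\alpha$ for all $D\in\cD$. Extend $f$ to $f'$ with domain $\alpha+1$ by letting $f'(\alpha)=\{x\}$ and making the other new values empty. Then $(f',\cD)\le(f,\cD)$.

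It follows that $\bK(\Q)$ adds a function $F$ with domain $\al$. Moreover, if $G$ is $\Q$-generic over any extension containing $F$, then
\[
X_G=\{\alpha:F(\alpha)\cap G\ne\emptyset\}
\]
is cofinal in $\al^V$. Let $S$ be the set of limit $\delta<\al$ for which the following set is dense below $p$:
\[
\Big\{y\in\Q:\text{for some }\zeta<\delta,\ y\text{ is incompatible with every member of }\bigcup_{\zeta\le\alpha<\delta}F(\alpha)\Big\}.
\]
If $p\in G$, then no limit point of $X_G$ lies in $S$. So over any extension containing $F$, the condition $p$ forces that $\al^V$ is collapsed or that $S$ is nonstationary.

We show that $\bK(\Q)$ forces $S$ to be stationary. Take a condition $(f_0,\cD_0)$ and a name $\dot C$ for a club. Choose $N\in\mathcal S$ containing them and $\Q$, and let $\delta=N\cap\al$. Build a decreasing sequence of conditions $(f_n,\cD_n)\in N$ that meets every dense open subset of $\bK(\Q)$ in $N$. Its union $(f,\cD)$ satisfies $\dom f=\delta$ and forces $\delta\in\dot C$.

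Let $y\le p$. Since $y$ is not $(N,\Q)$-generic, there are a dense $D\in N$ and $y'\le y$ incompatible with every member of $D\cap\delta$. By density, $D\in\cD_n$ for some $n$. If $\dom f_n\le\alpha<\delta$ and $x\in f(\alpha)$, then $D\cap\alpha$ is predense below $x$, so $x$ is incompatible with $y'$. Hence $(f,\cD)$ also forces $\delta\in S$.
\end{proof}

\section{Preservation under mixed support iterations}\label{sec:iteration}

Mart\'inez-Ranero and Polymeris \cite{MP} proved that countable support iterations preserve a form of entangledness for lexicographically ordered Suslin trees. Their limit step lists the countably many pairs on level $N\cap\al$ of the tree and treats them one at a time. For sets of reals, uncountably many tuples lie outside $N$, and no such list exists. We will instead let Cohen coordinates choose how an $N$-generic condition is built. An extension of that condition fixes only finitely many of these choices, and a remaining one can be used for whichever tuple is at hand.

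Mixed supports go back to Mitchell \cite{Mi}. The difference here is that the iterands with countable support are arbitrary proper posets.

Let $\bC$ be the Knaster poset of finite partial functions from $\al$ to $\omega$. Limit ordinals count as even.

\begin{definition}
A \emph{mixed iteration} $\langle\P_\beta,\dQ_\alpha:\beta\le\gamma,\ \alpha<\gamma\rangle$ is given as follows. For odd $\alpha$, $\dQ_\alpha$ is $\check\bC$. For even $\alpha$, $\dQ_\alpha$ is a $\P_\alpha$-name for a proper poset. The conditions of $\P_\beta$ are the functions $p$ with domain $\beta$ such that:
\begin{enumerate}[{\rm (1)}]
\item for odd $\alpha$, $p(\alpha)\in\bC$;
\item for even $\alpha$, $p(\alpha)$ is a $\P_\alpha$-name and $1\Vdash p(\alpha)\in\dQ_\alpha$;
\item the set $\supt(p)=\{\alpha:p(\alpha)\ne1\}$ is countable and contains only finitely many odd ordinals.
\end{enumerate}
Names that $1$ forces to be equal are identified, by fixing representatives. We let $p\le q$ if $p(\alpha)\supseteq q(\alpha)$ for all odd $\alpha$, and $p\res\alpha\Vdash p(\alpha)\le q(\alpha)$ for all even $\alpha$.
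\end{definition}

As in any iteration, if $p\in\P_\beta$ and $z\le p\res\alpha$, then $z\cup p\res[\alpha,\beta)\le p$. So $\P_\alpha$ embeds completely in $\P_\beta$. Also, $\P_{\alpha+1}$ is equivalent to $\P_\alpha*\dQ_\alpha$. We write $G_\alpha$ for the generic filter on $\P_\alpha$, and $G(\alpha)$ for the generic filter on $\Q_\alpha$.

\subsection{Canonical conditions}

Fix a mixed iteration of length $\gamma$, a countable $N\prec H(\theta)$ containing it, and $p\in\P_\gamma\cap N$. Let $\delta=N\cap\al$ and let $O$ be the set of odd ordinals in $N$. Fix an injection $e:O\to\omega$ and an enumeration $\P_\gamma\cap N=\{p_k:k<\omega\}$. For even $\alpha\in N\cap\gamma$, put
\[
L(\alpha)=\{\xi\in O\cap\alpha:e(\xi)\le e(\eta)\text{ for all }\eta\in O\cap[\xi,\alpha+1]\}.
\]
This set is finite, since $e(\xi)\le e(\alpha+1)$ for each of its members $\xi$.

\begin{lemma}\label{lem:L}
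Let $\beta\le\gamma$ be a limit ordinal in $N$ and let $\zeta\in N\cap\beta$. There are $\xi\in O\cap(\zeta,\beta)$ and a finite $L\subseteq O\cap\xi$ such that $L(\alpha)\cap(\xi+1)=L\cup\{\xi\}$ for every even $\alpha\in N\cap(\xi,\beta)$.
\end{lemma}
\begin{proof}
Let $\xi$ be the element of $O\cap(\zeta,\beta)$ at which $e$ is least. Let $L$ consist of those $\xi'\in O\cap\xi$ such that $e(\xi')\le e(\eta)$ for all $\eta\in O\cap[\xi',\xi]$. For $\alpha$ as in the statement we have $\alpha+1<\beta$, so $e(\xi)\le e(\eta)$ for all $\eta\in O\cap[\xi,\alpha+1]$. The conclusion follows.
\end{proof}

For elements $x_0,x_1,\dots$ of a poset, define $\low(x_0)=x_0$ and
\[
\low(x_0,\dots,x_{j+1})=
\begin{cases}
x_{j+1}&\text{if }x_{j+1}\le\low(x_0,\dots,x_j),\\
\low(x_0,\dots,x_j)&\text{otherwise.}
\end{cases}
\]
The value of $\low$ on a sequence is a term of that sequence, and it lies below the value on every nonempty initial segment.

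For odd $\xi<\gamma$, let $\dot k_\xi$ name the value at $\delta$ of the function $\bigcup G(\xi):\al^V\to\omega$. No condition in $N$ mentions this value. For even $\alpha\in N\cap\gamma$, with $L(\alpha)=\{\xi_1<\dots<\xi_n\}$, let $\dot v_\alpha$ be the $\P_\alpha$-name for
\begin{equation}\label{eq:v}
\low\big(p(\alpha),\,p_{\dot k_{\xi_1}}(\alpha),\dots,p_{\dot k_{\xi_n}}(\alpha)\big),
\end{equation}
evaluated in $\dQ_\alpha$. It is forced that $\dot v_\alpha\in N[\dot G_\alpha]$ and $\dot v_\alpha\le p(\alpha)$.

\begin{definition}
A condition $q\in\P_\gamma$ is \emph{canonical} for $N$ and $p$ if $q(\alpha)=p(\alpha)$ whenever $\alpha$ is odd or $\alpha\notin N$, and for every even $\alpha\in N\cap\gamma$,
\[
1\Vdash_{\P_\alpha}\text{``$q(\alpha)\le\dot v_\alpha$ and $q(\alpha)$ is $(N[\dot G_\alpha],\dQ_\alpha)$-generic''}.
\]
\end{definition}

Canonical conditions exist because the iterands are proper, and they extend $p$. The following lemma is the heart of the section.

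\begin{lemma}\label{lem:key}
Let $q$ be canonical, let $\beta\le\gamma$ be a limit ordinal in $N$, and let $r\le q\res\beta$. There are $\xi\in N\cap\beta$, $u\in\P_\beta\cap N$ and $r'\le r,u$ with the following property. If $s\in\P_\beta\cap N$, $s\le u$, and $s\res\xi$ is compatible with $r'\res\xi$, then $s$ is compatible with $r'$.
\end{lemma}
\begin{proof}
Choose $\zeta\in N\cap\beta$ above the finite set $\supt(r)\cap O$. Let $\xi$ and $L=\{\xi_1<\dots<\xi_l\}$ be given by Lemma~\ref{lem:L}. Obtain $r'\le r$ by extending only the coordinates $\xi_1,\dots,\xi_l$, so that $k_j=r'(\xi_j)(\delta)$ is defined for $1\le j\le l$.

For even $\alpha\in(\xi,\beta)$, let $u(\alpha)$ name $\low(p(\alpha),p_{k_1}(\alpha),\dots,p_{k_l}(\alpha))$. At all other coordinates let $u(\alpha)=1$. The support of $u$ is contained in the union of the supports of $p,p_{k_1},\dots,p_{k_l}$, so $u\in\P_\beta$. It is defined from finitely many elements of $N$, so $u\in N$ and $\supt(u)\subseteq N$.

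For even $\alpha\in N\cap(\xi,\beta)$, the condition $r'\res\alpha$ forces that $u(\alpha)$ is the value of $\low$ on the first $l+1$ terms of the sequence in \eqref{eq:v}. So it forces $r'(\alpha)\le q(\alpha)\le\dot v_\alpha\le u(\alpha)$. Thus $r'\le u$.

Now let $s$ be as in the statement, and let $z\le s\res\xi,\,r'\res\xi$. Choose $k$ with $p_k\res\beta=s$. Define $w\in\P_\beta$ by $w\res\xi=z$ and, for $\xi\le\alpha<\beta$,
\[
w(\alpha)=
\begin{cases}
s(\xi)\cup\{(\delta,k)\}&\text{if }\alpha=\xi,\\
s(\alpha)&\text{if }\alpha\in O\text{ and }\alpha>\xi,\\
r'(\alpha)&\text{otherwise.}
\end{cases}
\]
This is a condition, since $s(\xi)\in N$ and so $\delta\notin\dom s(\xi)$. As $r'$ is trivial on $O\cap[\xi,\beta)$, we have $w\le r'$.

We prove $w\res\alpha\le s\res\alpha$ by induction on $\alpha\in[\xi,\beta]$. Since $\supt(s)\subseteq N$, the only nontrivial step is from an even $\alpha\in N\cap(\xi,\beta)$ to $\alpha+1$. By the induction hypothesis, $w\res\alpha$ forces $s(\alpha)\le u(\alpha)$. It also forces that the sequence in \eqref{eq:v} begins with
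\[
p(\alpha),\ p_{k_1}(\alpha),\ \dots,\ p_{k_l}(\alpha),\ s(\alpha).
\]
The value of $\low$ on this initial segment is therefore forced to be $s(\alpha)$. Hence $w\res\alpha$ forces $w(\alpha)\le q(\alpha)\le\dot v_\alpha\le s(\alpha)$.
\end{proof}

\subsection{Preserving properness and entangledness}

\begin{theorem}\label{thm:proper}
If $q$ is canonical for $N$ and $p$, then $q\res\beta$ is $(N,\P_\beta)$-generic for every $\beta\le\gamma$ in $N$. In particular, mixed iterations are proper.
\end{theorem}
\begin{proof}
We use induction on $\beta\in N$. The successor case follows from the fact about two-step iterations in Section~\ref{sec:prelim}. At even coordinates we use the definition of $q$, and at odd coordinates we use that every condition of a c.c.c.\ poset is generic.

Let $\beta$ be a limit, let $D\in N$ be dense open in $\P_\beta$, and let $r\le q\res\beta$. We may assume $r\in D$. Take $\xi,u,r'$ from Lemma~\ref{lem:key}, and let $G_\xi$ be a generic filter containing $r'\res\xi$. There is $s\in D$ with $s\le u$ and $s\res\xi\in G_\xi$, namely $r'$. By elementarity there is such an $s$ in $N[G_\xi]$. Since $q\res\xi\in G_\xi$, the induction hypothesis gives $s\in N$. By Lemma~\ref{lem:key}, $s$ is compatible with $r'$. So $D\cap N$ is predense below $q\res\beta$.
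\end{proof}

\begin{theorem}\label{thm:pres}
If every even iterand of a mixed iteration is forced to preserve $\vec E$, then $\P_\gamma$ preserves $\vec E$.
\end{theorem}
\begin{proof}
We use induction on $\gamma$. The successor case follows from the hypothesis and Lemma~\ref{lem:easy}(1).

Let $\gamma$ be a limit, and suppose $p$ forces that $\dot A$ is an uncountable disjoint $t$-free family of admissible $m$-tuples. Take a countable $N\prec H(\theta)$ containing the iteration, $\vec E$, $p$ and $\dot A$. Let $q$ be canonical for $N$ and $p$. As $N$ is countable, there are $r\le q$ and an admissible $b$ with no term in $N$ such that $r\Vdash b\in\dot A$. Take $\xi,u,r'$ from Lemma~\ref{lem:key}, with $\beta=\gamma$, and let $G_\xi$ be a generic filter containing $r'\res\xi$. By Theorem~\ref{thm:proper}, $N[G_\xi]\cap V=N$.

As in \cite[Section 6]{MP}, we consider the tuples that the rest of the iteration can still put into $\dot A$:
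\[
B=\{a:\text{some }s\le u\text{ with }s\res\xi\in G_\xi\text{ forces }a\in\dot A\}.
\]
Then $B\in N[G_\xi]$, and $r'$ witnesses that $b\in B$. No term of $b$ lies in $N[G_\xi]$. By the induction hypothesis, $\vec E$ is an entangled system in $V[G_\xi]$. So Lemma~\ref{lem:reflect} gives $a\in B\cap N[G_\xi]$ with $\tp(a,b)=t$.

By elementarity, some witness $s$ to $a\in B$ lies in $N[G_\xi]$, and hence in $N$. By Lemma~\ref{lem:key}, $s$ and $r'$ have a common extension. It lies below $p$ and forces $a,b\in\dot A$, a contradiction.
\end{proof}

In order to use Theorem~\ref{thm:K}, we must also preserve the stationary sets that appear during the iteration.

\begin{lemma}\label{lem:tail}
In a mixed iteration of length $\gamma$, for every $\alpha\le\gamma$, each stationary subset of $\al$ in $V[G_\alpha]$ remains stationary in $V[G_\gamma]$.
\end{lemma}
\begin{proof}
Since $\bC$ is c.c.c., we may assume that $\alpha$ is even. By Theorem~\ref{thm:proper}, applied in $V[G_\alpha]$, it is enough to show that
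\[
\P_\gamma/G_\alpha=\{p\in\P_\gamma:p\res\alpha\in G_\alpha\}
\]
is equivalent to a mixed iteration. We follow the usual factorization argument.

In $V[G_\alpha]$, we define by recursion on $\beta\in[\alpha,\gamma]$ a mixed iteration $\bT_\beta$ with coordinates in $[\alpha,\beta)$, and a surjection $\pi_\beta:\P_\beta/G_\alpha\to\bT_\beta$ that preserves order and incompatibility. For $\eta<\beta$, the map $\pi_\eta$ identifies the $\bT_\eta$-extensions of $V[G_\alpha]$ with the models $V[G_\eta]$. So it translates $\P_\eta$-names into $\bT_\eta$-names. Let the iterand at $\eta$ be the translation of $\dQ_\eta$. Let $\pi_\beta(p)(\eta)$ be the translation of $p(\eta)$ for even $\eta$, and $p(\eta)$ itself for odd $\eta$. Clearly $\pi_\beta$ preserves order.

To see that it is onto, let $x=\dot x[G_\alpha]\in\bT_\beta$. Since $\P_\alpha$ is proper, $\supt(x)$ is contained in a countable set $Y\subseteq[\alpha,\beta)$ from $V$. The nontrivial odd coordinates of $x$ form a finite object, so they also lie in $V$. Define $p\in\P_\beta$ in $V$ as follows. At odd coordinates in $[\alpha,\beta)$, copy $x$. For even $\eta\in Y$, let $p(\eta)$ name the result of evaluating $\dot x[\dot G_\alpha](\eta)$ by the filter that $\dot G_\eta$ induces on $\bT_\eta$, provided this is an element of $\dQ_\eta$, and $1$ otherwise. Let $p$ be trivial elsewhere. Then $\pi_\beta(p)=x$.

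Finally, suppose $\pi_\beta(r)\le\pi_\beta(p),\pi_\beta(p')$. Choose $z\in G_\alpha$ that forces this and extends $r\res\alpha$, $p\res\alpha$ and $p'\res\alpha$. Then $z\cup r\res[\alpha,\beta)$ extends both $p$ and $p'$. So $\pi_\beta$ preserves incompatibility.
\end{proof}

\subsection{The chain condition}

We use a variant of Shelah's properness isomorphism condition \cite[Chapter VIII]{Sh}.

\begin{definition}
A poset $\Q$ has the \emph{isomorphism property} if the following holds for all large $\theta$. Whenever $N,N'\prec H(\theta)$ are countable and contain $\Q$, and $h:N\to N'$ is an isomorphism with $h(\Q)=\Q$, every $x\in\Q\cap N$ has an $(N,\Q)$-generic extension that forces $h[\dot G\cap N]\subseteq\dot G$.
\end{definition}

\begin{lemma}\label{lem:iso}
Every proper poset contained in $H(\al)$ has the isomorphism property. So does every poset of the form $\bK(\Q)$.
\end{lemma}
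\begin{proof}
The isomorphism $h$ is the identity on $N\cap H(\al)$. This gives the first statement.

For the second, build below $x$ a decreasing sequence of conditions $(f_n,\cD_n)\in N$ that meets all dense open sets in $N$. Its image under $h$ is the decreasing sequence of conditions $(f_n,h(\cD_n))$. The pair $\big(\bigcup_nf_n,\ \bigcup_n(\cD_n\cup h(\cD_n))\big)$ is a lower bound of both sequences.
\end{proof}

\begin{lemma}\label{lem:lift}
Consider a mixed iteration of length $\gamma$ whose even iterands are forced to have the isomorphism property. Let $N,N'\prec H(\theta)$ be countable and contain it. Let $h:N\to N'$ be an isomorphism that fixes the iteration and every ordinal in $N\cap\gamma$. Then every $p\in\P_\gamma\cap N$ has an $(N,\P_\gamma)$-generic extension that forces $h[\dot G_\gamma\cap N]\subseteq\dot G_\gamma$.
\end{lemma}
\begin{proof}
For $\alpha\le\gamma$ in $N$, call $G_\alpha$ \emph{good} if it contains an $(N,\P_\alpha)$-generic condition and $h[G_\alpha\cap N]\subseteq G_\alpha$. In that case
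\[
h_\alpha(\tau[G_\alpha])=h(\tau)[G_\alpha]\qquad(\tau\in N)
\]
defines an isomorphism $h_\alpha:N[G_\alpha]\to N'[G_\alpha]$. Indeed, each atomic statement about names in $N$ is decided by some $s\in G_\alpha\cap N$, and $h(s)\in G_\alpha$ decides its image in the same way. If $\alpha<\gamma$, then $h_\alpha(\Q_\alpha)=\Q_\alpha$.

Choose a canonical $q$ so that, for every even $\alpha\in N\cap\gamma$ and whenever $G_\alpha$ is good, $q(\alpha)$ witnesses the isomorphism property for $h_\alpha$ and $\dot v_\alpha[G_\alpha]$. We show, by induction on $\beta\le\gamma$ in $N$, that $q\res\beta$ forces $\dot G_\beta$ to be good. Genericity is given by Theorem~\ref{thm:proper}. Note that for $s\in\P_\beta\cap N$, the conditions $s$ and $h(s)$ have the same support and the same odd coordinates.

Suppose $\beta=\alpha+1$, $q\res\beta\in G_\beta$ and $s\in G_\beta\cap N$. By induction, $h(s)\res\alpha\in G_\alpha$. If $\alpha$ is odd, then $h(s)(\alpha)=s(\alpha)\in G(\alpha)$. If $\alpha$ is even, then $h(s)(\alpha)[G_\alpha]=h_\alpha(s(\alpha)[G_\alpha])$, which lies in $G(\alpha)$ by the choice of $q(\alpha)$. So $h(s)\in G_\beta$.

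Suppose $\beta$ is a limit and $s\in\P_\beta\cap N$. It is enough to show that every $r\le q\res\beta,\,s$ is compatible with $h(s)$. Let $\alpha\in\supt(s)$ be even. By induction, $r\res(\alpha+1)$ forces $h(s)\res(\alpha+1)\in\dot G_{\alpha+1}$. So $r\res\alpha$ forces that $r(\alpha)$ and $h(s)(\alpha)$ are compatible. Let $w(\alpha)$ name a common extension of them if there is one, and $r(\alpha)$ otherwise. At all other coordinates let $w$ agree with $r$. Then $w\le r,h(s)$.
\end{proof}

\begin{theorem}\label{thm:cc}
Assume $\CH$ and $2^{\al}=\omega_2$. Consider a mixed iteration of length $\gamma\le\omega_2$ whose even iterands are forced to have the isomorphism property and size at most $2^{\al}$. Then $\P_\gamma$ has the $\omega_2$-c.c.\ and size at most $\omega_2$. If $\gamma<\omega_2$, then $\P_\gamma$ forces $\CH$.
\end{theorem}
\begin{proof}
First let $0<\gamma<\omega_2$, and fix a surjection $\sigma:\al\to\gamma$. Given $x_i\in H(\theta)$ for $i<\omega_2$, choose countable $N_i\prec H(\theta)$ containing $x_i$, $\sigma$ and the iteration. By $\CH$, there are $i\ne j$ and an isomorphism $h:N_i\to N_j$ that fixes $\sigma$ and the iteration and sends $x_i$ to $x_j$. It fixes $N_i\cap\gamma=\sigma[N_i\cap\al]$ pointwise, so Lemma~\ref{lem:lift} applies.

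If the $x_i$ are conditions, we obtain an extension of $x_i$ that forces $x_j\in\dot G_\gamma$. This proves the $\omega_2$-c.c. Next suppose that $p$ forces $\dot y_i$ $(i<\omega_2)$ to be distinct subsets of $\omega$, and take $x_i=(p,\dot y_i)$. Let $G_\gamma$ contain the extension of $p$ given by Lemma~\ref{lem:lift}. For each $n$, some $s\in G_\gamma\cap N_i$ decides ``$n\in\dot y_i$'', and $h(s)\in G_\gamma$ decides ``$n\in\dot y_j$'' in the same way. So $\dot y_i[G_\gamma]=\dot y_j[G_\gamma]$, a contradiction. Thus $\CH$ is forced.

Now take $\omega_2$ conditions in $\P_{\omega_2}$. By $\CH$, we may assume that their supports form a $\Delta$-system with root contained in some $\beta<\omega_2$. Two of them have compatible restrictions to $\beta$. Their supports are disjoint from $\beta$ on, so they are compatible.

The bound on the size follows by induction. If $|\P_\alpha|\le\omega_2$, then $\P_\alpha$ has at most $\omega_2^{\al}=\omega_2$ antichains. So it forces $2^{\al}=\omega_2$, and there are at most $\omega_2$ inequivalent names for elements of $\dQ_\alpha$. At limit stages we use $\omega_2^\omega=\omega_2$.
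\end{proof}

\section{Consistency results}\label{sec:model}

We now assemble the model. Assume $\CH$, and let $\Q$ be a poset on a subset of $\al$. Define
\[
\bF(\Q)=
\begin{cases}
\Q&\text{if $\Q$ is proper and preserves $\vec E$,}\\
\bA(\Q)&\text{if $\Q$ is proper and does not preserve $\vec E$,}\\
\bK(\Q)&\text{if $\Q$ preserves $\al$ and is not proper,}\\
\{1\}&\text{if $\Q$ does not preserve $\al$.}
\end{cases}
\]
By Section~\ref{sec:small} and Lemma~\ref{lem:iso}, in each case $\bF(\Q)$ is proper, preserves $\vec E$, has the isomorphism property, and has size at most $2^{\al}$.

\begin{lemma}\label{lem:F}
Let $H$ be $\bF(\Q)$-generic over $V$, and let $W$ be an extension of $V[H]$ by a forcing that preserves stationary sets. If $\Q$ preserves stationary sets in $W$, then $H$ is a $\Q$-generic filter over $V$.
\end{lemma}
\begin{proof}
The second case in the definition of $\bF(\Q)$ is excluded by Theorem~\ref{thm:A}, and the third by Theorem~\ref{thm:K}. The fourth is excluded because a filter that is generic over $W$ is also generic over $V$. So the first case holds.
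\end{proof}

\begin{theorem}\label{thm:main}
Assume $\CH$ and $2^{\al}=\omega_2$. There is a proper $\omega_2$-c.c.\ poset forcing that $\MM(\al)$ holds, that $\mathfrak c=\omega_2$, and that for every $n\ge1$ there is an $n$-entangled set of reals.
\end{theorem}
\begin{proof}
Fix an entangled system $\vec E$. We build a mixed iteration of length $\omega_2$. At an even stage $\alpha$, a bookkeeping function supplies a poset $\Q\in V[G_\alpha]$ on a subset of $\al$, and we force with $\bF(\Q)$ as computed in $V[G_\alpha]$. This makes sense because, by Theorems~\ref{thm:pres} and~\ref{thm:cc}, $V[G_\alpha]$ satisfies $\CH$ and $\vec E$ is an entangled system there.

By Theorem~\ref{thm:cc}, for each $\beta<\omega_2$ there are at most $\omega_2$ nice $\P_\beta$-names for subsets of $\al\times\al$. So the bookkeeping can be arranged so that every poset on a subset of $\al$ that appears in some $V[G_\beta]$ is supplied at unboundedly many even stages.

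By Theorems~\ref{thm:proper}, \ref{thm:pres} and~\ref{thm:cc}, the poset $\P_{\omega_2}$ is proper, preserves $\vec E$, and has the $\omega_2$-c.c.\ and size at most $\omega_2$. So in $W=V[G_{\omega_2}]$ each $E_n$ is $n$-entangled, and $\mathfrak c\le\omega_2$.

In $W$, let $\Q$ be a poset on a subset of $\al$ that preserves stationary sets, and let $\langle D_i:i<\al\rangle$ be dense subsets of $\Q$. By the chain condition, and since supports are bounded in $\omega_2$, these objects belong to $V[G_\beta]$ for some $\beta<\omega_2$. Choose an even $\alpha\ge\beta$ at which $\Q$ is supplied. By Lemma~\ref{lem:tail}, the extension from $V[G_{\alpha+1}]$ to $W$ preserves stationary sets. By Lemma~\ref{lem:F}, $G(\alpha)$ is $\Q$-generic over $V[G_\alpha]$, so it meets every $D_i$.

Thus $\MM(\al)$ holds in $W$. It implies $\MA_{\al}$, and so $\mathfrak c=\omega_2$.
\end{proof}

The hypotheses of Theorem~\ref{thm:main} hold in $L$. Together with Proposition~\ref{prop:fail}, this answers the question of Marun, Shelah, and Switzer.

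\begin{corollary}
If $\ZFC$ is consistent, then neither $\PFA(\al)$ nor $\MM(\al)$ implies $\BA$ or any of the open coloring axioms.
\end{corollary}

With a large cardinal we can say more. The P-ideal dichotomy (PID) and the Mapping Reflection Principle (MRP) both follow from the forcing axiom for proper posets that add no reals; see \cite{T00} and \cite{Mo}, respectively. The next theorem extends the main result of \cite{GT}.

\begin{theorem}\label{thm:sc}
If there is a supercompact cardinal, then in some forcing extension $\MM(\al)$, $\mathrm{PID}$ and $\mathrm{MRP}$ hold, and for every $n\ge1$ there is an $n$-entangled set of reals.
\end{theorem}
\begin{proof}
Let $\kappa$ be supercompact. After a small forcing we may assume $\CH$. Fix an entangled system $\vec E$ and a Laver function $\ell:\kappa\to V_\kappa$ \cite{L}. Thus, for every $x$ and $\lambda$, there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\lambda$, $M^\lambda\subseteq M$ and $j(\ell)(\kappa)=x$.

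Build a mixed iteration of length $\kappa$ as follows. If $\alpha$ is inaccessible, let $\dQ_\alpha=\ell(\alpha)$ provided that this is a $\P_\alpha$-name for a proper poset preserving $\vec E$, and let $\dQ_\alpha$ be trivial otherwise. At the other even stages, force with $\mathrm{Col}(\al,2^{\al})*\bF(\Q)$, where $\Q$ is supplied by bookkeeping as before. The collapse is $\sigma$-closed and forces $\CH$, so $\bF(\Q)$ is defined after it.

Each $\P_\alpha$ with $\alpha<\kappa$ lies in $V_\kappa$, and $\P_\kappa$ has the $\kappa$-c.c.\ by a $\Delta$-system argument. As in Theorem~\ref{thm:main}, $\P_\kappa$ is proper, preserves $\vec E$, and forces $\MM(\al)$.

By Lemma~\ref{lem:easy}(2), it remains to prove in $V[G_\kappa]$ the forcing axiom for proper posets that preserve $\vec E$. We use Baumgartner's argument for $\PFA$. Let $\dQ$ be forced to be such a poset, let $\Q=\dQ[G_\kappa]$, and let $D_i$ $(i<\al)$ be dense in $\Q$. Take $j:V\to M$ with $j(\ell)(\kappa)=\dQ$, for a $\lambda$ that is large relative to $\dQ$. Then $M$ agrees that $\dQ$ names a proper poset preserving $\vec E$. So $j(\P_\kappa)$ begins with $\P_\kappa*\dQ$.

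Let $G^*$ be a $j(\P_\kappa)$-generic filter extending $G_\kappa$. Conditions in $\P_\kappa$ have bounded support, so $j$ lifts to $j:V[G_\kappa]\to M[G^*]$. By the closure of $M$, the set $j[G^*(\kappa)]$ belongs to $M[G^*]$. It generates a filter on $j(\Q)$ that meets each $j(D_i)$. By elementarity, $V[G_\kappa]$ contains a filter on $\Q$ that meets each $D_i$.
\end{proof}

\section{Final remarks and open questions}

Theorem~\ref{thm:A} uses $\CH$ in the intermediate models, and this keeps the continuum at $\omega_2$.

\begin{problem}
Is $\MM(\al)$ consistent with $\mathfrak c>\omega_2$ and a $2$-entangled set of reals?
\end{problem}

Our witness to the failure of $\BA$ also refutes $\OGA$. In view of Notaro's theorem \cite{N}, one may ask whether a different witness can avoid this.

\begin{problem}
Does $\MM(\al)+\OGA$ imply $\BA$?
\end{problem}

\end{document}
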